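\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\Dom}{{\rm Dom}\,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Riesz bases for $\PT$-symmetric strips of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit the theorem of Krej\v ci\v r\'ik and Siegl on the eigenfunctions of constantly curved strips with $\PT$-symmetric boundary conditions. We obtain the Riesz basis property of the transverse operators from one contraction and a dimension count, with no resolvent estimates, contour integrals or completeness theorem. The same argument gives a Riesz basis on the whole strip for zero and positive curvature. Two assertions of the original theorem turn out to be false. For negative curvature, the eigenfunctions on the strip form a Riesz basis only in the self-adjoint case. Moreover, degenerate eigenvalues need not have the stated multiplicities. We prove the rest of the theorem.
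\end{abstract}

\tableofcontents

\section{Introduction}

For a non-self-adjoint operator, the natural substitute for an orthonormal basis of eigenfunctions is a Riesz basis, \emph{i.e.}, the image of an orthonormal basis under a bounded and boundedly invertible map. Its existence makes the operator similar to a normal one. If the spectrum is also real, the operator can serve as a quantum Hamiltonian.

Krej\v ci\v r\'ik and Siegl \cite{KS} studied this property for the Laplace-Beltrami operator in a strip about a closed geodesic, on a surface of constant curvature $K\in\{-1,0,1\}$. Separation of variables leads to ordinary differential operators $H^m$, $m\in\Z$. Their main theorem \cite[Thm.~4.1]{KS}, which we quote from the arXiv version, makes four assertions.
\begin{enumerate}
\item $H^m$ depends holomorphically on the boundary parameters.
\item Its spectrum is discrete and simple, apart from finitely many eigenvalues that may occur for special parameters. These have algebraic multiplicity two and geometric multiplicity one.
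\item If the spectrum is simple, the eigenfunctions form a Riesz basis and $H^m$ is similar to a normal operator, which is self-adjoint if the spectrum is real.
\item The resulting eigenfunctions on the strip form a Riesz basis.
\end{enumerate}

Two questions are involved: why is there a Riesz basis for each $m$, and are these bases uniform in $m$?

In \cite{KS} the first question is settled by quoting Mikhailov's theorem on strongly regular boundary conditions \cite{Mikhailov}. That theory, \emph{cf.}\ also \cite[Ch.~XIX]{DS} and \cite{Naimark}, rests on asymptotics of solutions and of Green's function, and it is the starting point of \cite{KSZ} as well. The most direct alternative we know, and the work closest to ours, is the local form-subordination method of Mityagin and Siegl \cite{MS1,MS2}. It localizes the spectrum by resolvent estimates, expands the contour integrals for the spectral projections, estimates the resulting series, and establishes completeness separately.

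Our Proposition~\ref{P.basis} replaces these steps by a one-page construction of the eigenfunctions. Its hypothesis is a special case of that in \cite{MS2}, and Schur's test is used for a similar purpose in \cite{MS1}. Finding an eigenvector as a fixed point belongs to the method of similar operators of Friedrichs, Turner and Baskakov, see \cite{BKU}. That finitely many missing root vectors come for free is an idea known from Guo \cite{Guo}. The simplification lies in combining these ideas, and it yields constants that depend on two numbers only.

As for the second question, the proof in \cite{KS} shows that the system on the strip is complete and orthonormal for a bilinear form. This does not imply the Riesz property, \emph{cf.}\ \cite[Sec.~5]{GPP}, and we know of no other proof. In fact, \emph{the theorem cannot be proved as stated}.
\begin{itemize}
\item Assertion 4 is true for $K=0,1$. For $K=-1$ it fails for every non-self-adjoint boundary condition of the model.
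\item The last sentence of assertion 2 is false. Algebraic multiplicity greater than two occurs, and so does geometric multiplicity two.
\end{itemize}
Theorem~\ref{T.main} is the original statement with these two corrections.

We fix the notation in Section~\ref{S.def} and give the contraction argument in Section~\ref{S.gen}. All positive statements are proved in Sections~\ref{S.sim} and~\ref{S.pos}. Sections~\ref{S.neg} and~\ref{S.deg} serve only to disprove the two false ones. Section~\ref{S.end} draws the consequences for the strip.

\section{Definition of the model}\label{S.def}

\subsection{The strip and the Hamiltonians}

Let $f(x):=\cosh x,\ 1,\ \cos x$ for $K=-1,0,1$, respectively. Let $a>0$, with $a<\pi/2$ if $K=1$. The strip is $\Omega_0:=(-\pi,\pi)\times(-a,a)$, periodic in $x_1$, with the metric $G:={\rm diag}(f(x_2)^2,1)$. The space $L^2(\Omega_0,G)$ carries the measure $f(x_2)\,\dd x_1\dd x_2$. On functions $e^{\ii mx_1}\psi(x_2)$ the Laplace-Beltrami operator acts through
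\[
 H^m\psi:=-f^{-1}(f\psi')'+m^2f^{-2}\psi
 \qquad\text{in } L^2\big((-a,a),f\,\dd x\big).
\]
The domain of $H^m$ consists of the functions in $W^{2,2}(-a,a)$ obeying boundary conditions of one of two types.
\begin{enumerate}
\item[I.] Separated, with real $\alpha,\beta$:
\[
 \psi'(\pm a)+(\ii\alpha\pm\beta)\psi(\pm a)=0 .
\]
\item[II.] Connected, with $b>0$, $c\ge-1/b$, real $\phi$ and $s:=\sqrt{1+bc}$:
\[
 \begin{pmatrix}\psi(a)\\ \psi'(a)\end{pmatrix}
 =\begin{pmatrix}se^{\ii\phi}&b\\ c&se^{-\ii\phi}\end{pmatrix}
 \begin{pmatrix}\psi(-a)\\ \psi'(-a)\end{pmatrix}.
\]
\end{enumerate}
By root functions we mean eigenfunctions and generalized eigenfunctions. An eigenvalue is simple if its algebraic multiplicity is one.

\subsection{A common form of the boundary conditions}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(-a,a)$. As in \cite{KS}, we make the unitary substitution $u=f^{1/2}\psi$, which turns $H^m$ into
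\[
 L_m=-\frac{\dd^2}{\dd x^2}+V_m,\qquad
 V_m:=\frac{m^2-K/4}{f^2}-\frac K4 .
\]
After solving II for the derivatives, both types of conditions become
\begin{equation}\label{bc}
 \pm u'(\pm a)+(\sigma\pm\ii\alpha)\,u(\pm a)+\gamma\,u(\mp a)=0,
\end{equation}
where
\begin{align*}
 \text{I:}\quad&\gamma=0,&&\sigma=\beta-\frac{f'(a)}{2f(a)},\\
 \text{II:}\quad&\gamma=\frac1b,&&\sigma=-\frac{s\cos\phi}{b}-\frac{f'(a)}{2f(a)},
 \qquad \alpha:=\frac{s\sin\phi}{b}.
\end{align*}
An integration by parts shows that $L_m$ is associated with the form
\begin{equation}\label{form}
\begin{gathered}
 (u',w')+(u,V_mw)+\tau(u,w),\qquad u,w\in W^{1,2}(-a,a),\\
 \tau(u,w):=\sum_\pm\overline{u(\pm a)}\,
 \big((\sigma\pm\ii\alpha)w(\pm a)+\gamma w(\mp a)\big).
\end{gathered}
\end{equation}
Since $\|u\|_\infty^2\le\varepsilon\|u'\|^2+C_\varepsilon\|u\|^2$, the last two terms have relative bound zero with respect to the first. Hence, for all $(\alpha,\sigma,\gamma)\in\C^3$, the form is closed and sectorial, and $L_m$ is m-sectorial with compact resolvent \cite[Thm.~VI.3.4]{Kato}. For real parameters, $L_m$ is self-adjoint exactly when $\alpha=0$. In all cases $L=L_m$ satisfies
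\begin{equation}\label{sym}
 [Lu,w]=[u,Lw]\quad\text{on }\Dom(L),
 \qquad\text{where}\quad [u,w]:=\int_{-a}^a uw\,\dd x .
\end{equation}

\section{A general construction of Riesz bases}\label{S.gen}

Let $A$ be a self-adjoint operator in $L^2(-a,a)$ with an orthonormal basis of real eigenfunctions, $Ae_n=k_n^2e_n$, $n\ge0$. Let $v$ be a sesquilinear form on $\Dom(A^{1/2})$ with relative bound less than one. Assume that the form sum $L$ of $A$ and $v$ satisfies \eqref{sym}.

\begin{proposition}\label{P.basis}
Suppose that, for some $\delta,M>0$ and all $j,n\ge0$,
\begin{equation}\label{hyp}
 \boxed{\ k_0\ge1,\qquad k_{n+1}-k_n\ge\delta,\qquad
 |v(e_j,e_n)|\le M(k_jk_n)^{1/3}.\ }
\end{equation}
Then
\begin{enumerate}
\item $L$ has a Riesz basis of root functions, and all but finitely many of its eigenvalues are simple;
\item there is $\kappa$, depending only on $\delta$ and $M$, such that for $k_0\ge\kappa$ all eigenvalues are simple, with eigenfunctions $(I+X)e_n$, where $\|X\|\le1/2$.
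\end{enumerate}
\end{proposition}

\begin{proof}
Put $t_n:=M^{1/2}k_n^{1/3}$. For $j\ne n$ put $d_{jn}:=|k_j^2-k_n^2|$ and $T_{jn}:=(t_j^2+t_n^2)/d_{jn}$. As $k_j+k_n$ exceeds both $k_n$ and $\delta|j-n|$,
\begin{equation}\label{sum}
 \sum_{j\ne n}T_{jn}
 \le\sum_{j\ne n}\frac{2M}{(k_j+k_n)^{1/3}|k_j-k_n|}
 \le\sum_{j\ne n}\frac{2Mk_n^{-1/6}}{(\delta|j-n|)^{7/6}}
 \le Ck_n^{-1/6}
\end{equation}
with $C=C(\delta,M)\ge1$. Let $\kappa:=(4C)^{12}$ and let $N$ be the first index with $k_N\ge\kappa$. The sum \eqref{sum} is at most $C$ for every $n$, and at most $1/(16C)$ for $n\ge N$.

\emph{The contraction.} Fix $n\ge N$. On the ball of sequences $y=(y_j)_{j\ge0}$ with $\|y\|_*:=\sup_j|y_j|/(t_jt_n)\le2$, define
\[
 z_l(y):=\frac{y_l}{k_n^2+y_n-k_l^2}\quad(l\ne n),\qquad
 \Phi(y)_j:=v(e_j,e_n)+\sum_{l\ne n}v(e_j,e_l)\,z_l(y).
\]
Since $|y_n|\le2t_n^2\le d_{ln}/8$, the denominator has modulus at least $d_{ln}/2$, and
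\begin{equation}\label{z}
 |z_l(y)|\le\frac{4t_lt_n}{d_{ln}}\le2T_{ln},\qquad
 |z_l(y)-z_l(\tilde y)|\le\frac{4t_lt_n}{d_{ln}}\,\|y-\tilde y\|_* .
\end{equation}
Moreover, $|v(e_j,e_l)|\le t_jt_l$ and $\sum_{l\ne n}4t_l^2/d_{ln}\le1/4$. So $\Phi$ maps the ball into itself with Lipschitz constant $1/4$. Let $y$ be its fixed point and set
\[
 \lambda_n:=k_n^2+y_n,\qquad u_n:=e_n+\sum_{l\ne n}z_l(y)\,e_l .
\]
We have $u_n\in\Dom(A^{1/2})$, because $k_l^2|z_l|^2=O(l^{-4/3})$. The fixed point equation says that $v(e_j,u_n)=y_j$. Therefore $k_j^2(e_j,u_n)+v(e_j,u_n)=\lambda_n(e_j,u_n)$ for every $j$. The $e_j$ span a form core, so $Lu_n=\lambda_nu_n$. The bound $|y_n|\le d_{ln}/8$ shows that the $\lambda_n$, $n\ge N$, are distinct.

\emph{Schur's test.} Define $Xe_n:=u_n-e_n$ for $n\ge N$ and $Xe_n:=0$ for $n<N$. By \eqref{sum} and \eqref{z}, the matrix of $X$ has absolute row sums at most $2C$ and absolute column sums at most $1/(8C)$. Its norm is at most the geometric mean of these bounds, which is $1/2$. Thus $I+X$ is boundedly invertible, and $\{u_n\}_{n\ge N}$ is a Riesz basis of a closed subspace $\mathcal M$ of codimension $N$.

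\emph{The dimension count.} The space $\mathcal F:=\{w \mid [w,u_n]=0\text{ for all }n\ge N\}$ has dimension $N$. By \eqref{sym} it is invariant under the resolvent of $L$. Being finite-dimensional, it therefore lies in $\Dom(L)$ and is invariant under $L$. Again by \eqref{sym}, $[u_j,u_n]=0$ for $j\ne n$, while $|[u_n,u_n]-1|\le\|Xe_n\|^2<1$. Hence $\mathcal F\cap\mathcal M=\{0\}$, and $L^2(-a,a)$ is the direct sum of $\mathcal F$ and $\mathcal M$.

A Jordan basis of $L|_{\mathcal F}$ now completes $\{u_n\}_{n\ge N}$ to a Riesz basis. On $\mathcal M$ the resolvent is diagonal with distinct entries, so only eigenvalues of $L|_{\mathcal F}$ can be degenerate. This proves 1, and 2 is the case $N=0$.
\end{proof}

\section{Constantly curved strips}

\subsection{Similarity to normal or self-adjoint operators}\label{S.sim}

\begin{theorem}\label{T.main}
Let $K\in\{-1,0,1\}$ and $m\in\Z$, and impose either type of boundary conditions.
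\begin{enumerate}
\item $H^m$ is a holomorphic family in $\alpha,\beta$, respectively in $b,c,\phi$. (At the endpoint $c=-1/b$, where the square root branches, $s$ replaces $c$ as the parameter.)
\item The spectrum of $H^m$ is discrete, and all but finitely many eigenvalues are simple. The geometric multiplicities are one, except possibly for connected conditions with $\alpha=0$. For fixed $a,\sigma,\gamma$ and all but countably many $\alpha$, every eigenvalue of every $H^m$ is simple.
\item $H^m$ has a Riesz basis of root functions. If its eigenvalues are simple, then
\begin{enumerate}
\item[a)] its normalized eigenfunctions form a Riesz basis,
\item[b)] it is similar to a normal operator,
\item[c)] it is similar to a self-adjoint operator, provided the spectrum is real.
\end{enumerate}
\item If $K\in\{0,1\}$ or $\alpha=0$, then root functions $\psi_{n,m}$ of the operators $H^m$ can be chosen so that
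\[
 \mathscr B:=\big\{e^{\ii mx_1}\psi_{n,m}(x_2)\big\}_{m\in\Z,\,n\ge0}
\]
is a Riesz basis of $L^2(\Omega_0,G)$. When every $H^m$ has simple spectrum, the normalized eigenfunctions are such a choice. If $K=-1$ and $\alpha\ne0$, no such choice exists.
\end{enumerate}
\end{theorem}

\begin{proof}
We work with $L_m$. Let $A$ be the Neumann realization of $-\dd^2/\dd x^2+1$, so that $k_n^2=1+(n\pi/2a)^2$ and $|e_n|\le a^{-1/2}$. The form $v:=(\cdot,(V_m-1)\,\cdot)+\tau$ has bounded matrix elements. Hence Proposition~\ref{P.basis}.1 applies to every $L_m$.

\emph{Ad 1.} The closed sectorial forms \eqref{form} have a fixed domain and are affine in $(\alpha,\sigma,\gamma)\in\C^3$. They thus define a holomorphic family of type (B) \cite[Sec.~VII.4.2]{Kato}. In turn, $\alpha,\sigma,\gamma$ are holomorphic functions of the stated parameters.

\emph{Ad 2.} The first sentence is already proved. If the geometric multiplicity is two, all real solutions of the eigenvalue equation satisfy \eqref{bc} when the eigenvalue is real. More generally, for any eigenvalue $\lambda$ we argue as follows. Let $y_e,y_o$ be the even and odd solutions of $-y''+V_my=\lambda y$ with $y_e(0)=y_o'(0)=1$. Adding and subtracting the conditions \eqref{bc} for $c_1y_e+c_2y_o$ gives
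\begin{equation}\label{system}
 \begin{pmatrix}
 y_e'+(\sigma+\gamma)y_e&\ii\alpha y_o\\
 \ii\alpha y_e&y_o'+(\sigma-\gamma)y_o
 \end{pmatrix}
 \begin{pmatrix}c_1\\c_2\end{pmatrix}=0\qquad\text{at }x=a .
\end{equation}
Geometric multiplicity two means that this matrix vanishes. Then $1=y_ey_o'-y_e'y_o=2\gamma\,y_e(a)y_o(a)$, which forces $\gamma\ne0$ and $\alpha=0$.

The determinant in \eqref{system} is an entire function $D(\lambda)=D_0(\lambda)+\alpha^2D_1(\lambda)$, where $D_1=y_e(a)y_o(a)$. We use the standard fact that the algebraic multiplicity of an eigenvalue equals its order as a zero of the characteristic determinant \cite[\S2]{Naimark}. In particular, the zeros of $D_1$, the determinant of the Dirichlet problem, are simple. The quotient $D_0/D_1$ is not constant, since otherwise the spectrum would fill $\C$ for some complex $\alpha$. A multiple zero of $D$ therefore lies in the countable set of zeros of $D_0'D_1-D_0D_1'$. Each point of this set is compatible with $D=D'=0$ for at most one value of $\alpha^2$. It remains to take the union over $m$.

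\emph{Ad 3.} The first claim and a) follow from Proposition~\ref{P.basis}.1. If the eigenfunctions are $Se_n$ with $S$ bounded and boundedly invertible, then $S^{-1}L_mS$ is diagonal in $\{e_n\}$. This gives b) and c).

\emph{Ad 4.} Write a Riesz basis of root functions of $L_m$ as the image of an orthonormal basis under an operator $S_m$. Distinct Fourier modes are orthogonal and together they span $L^2(\Omega_0,G)$. So $\mathscr B$ is a Riesz basis as soon as
\begin{equation}\label{unif}
 \sup_{m\in\Z}\big(\|S_m\|+\|S_m^{-1}\|\big)<\infty ,
\end{equation}
and it remains one after normalization. For $\alpha=0$ we take $S_m=I$. For $K=0$ we have $L_m=L_0+m^2$ and take $S_m=S_0$. The cases $K=1$ and $K=-1$ occupy the next two subsections.
\end{proof}

\subsection{Positive curvature}\label{S.pos}

Here $V_m=W+m^2-\frac12$ with $W(x):=(m^2-\frac14)\tan^2x$. For $m\ne0$, let $A$ be the Neumann realization of $-\dd^2/\dd x^2+W$. Denote its eigenvalues by $k_n^2$ and its real normalized eigenfunctions by $e_n$. The latter are alternately even and odd.

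\begin{lemma}\label{L.pos}
We have $k_0\to\infty$ as $|m|\to\infty$. For all large $|m|$ and all $n\ge0$,
\[
 k_{n+1}-k_n\ge\frac1{12a},\qquad e_n(\pm a)^2\le C_a\,k_n^{2/3},
\]
where $C_a$ depends only on $a$.
\end{lemma}

\begin{proof}
If $k_0$ stayed bounded along a sequence $|m|\to\infty$, then $e_0$ would be bounded in $W^{1,2}$, hence uniformly, while $\int x^2e_0^2\to0$. This contradicts $\|e_0\|=1$.

Write $u=e_n$ and $k=k_n$, so that $\int_0^au^2=1/2$. Both estimates use the classical Sonin-type energy
\[
 E:=u'^2+(k^2-W)u^2,\qquad E'=-W'u^2\le0\quad\text{on }[0,a].
\]

\emph{The gaps.} Let $[0,\xi]$ be the part of $[0,a]$ where $W\le k^2$. We claim that $\int_0^\xi u^2\ge1/4$, and may assume $\xi<a$. On $(\xi,a]$ we have $(uu')'=u'^2+(W-k^2)u^2>0$, so $uu'<0$ on $[\xi,a)$. Let $\eta\in[0,\xi)$ be the last zero of $uu'$ before $a$. On $[\eta,a]$ the function $U(x):=\int_\xi^xu^2$ is concave and $W$ is convex. Hence
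\[
 U(x)\le u(\xi)^2(x-\xi)\le\frac{u(\xi)^2}{W'(\xi)}\big(W(x)-k^2\big).
\]
Multiply by $U'=u^2$ and integrate over $[\eta,a]$. Since $\int_\eta^a(W-k^2)u^2=-\int_\eta^au'^2\le0$, we get $U(a)^2\le U(\eta)^2$, which proves the claim.

Convexity also gives $W\le aW'$, so $k^2u^2\le E-aE'$. As $E(\xi)\ge0$,
\begin{equation}\label{obs}
 \frac{k^2}4\le\int_0^\xi(E-aE')\le2aE(0)=2a\big(u'(0)^2+k^2u(0)^2\big).
\end{equation}
Now let $e_i$ be even and $e_j$ odd. Green's formula on $[0,a]$ and \eqref{obs} yield
\[
 \frac{|k_i^2-k_j^2|}2\ge\Big|(k_i^2-k_j^2)\int_0^ae_ie_j\Big|
 =|e_i(0)e_j'(0)|\ge\frac{k_j}{8a}.
\]
If $k_i\le2k_j$, this gives $|k_i-k_j|\ge1/(12a)$. Otherwise $|k_i-k_j|\ge k_0$, which is large.

\emph{The boundary values.} There is $c_0>0$, depending only on $a$, such that $W(a)-W(a-d)\le c_0d\,W(a-d)$ for $0<d\le a/2$. Take $d:=(2c_0k^2)^{-1/3}$, which is admissible for large $|m|$.

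If $k^2-W(a-d)\le d^{-2}$, Sturm's comparison gives $u(x)/u(a)\ge\cos((a-x)/d)\ge1/2$ on $[a-d,a]$. Hence $u(a)^2\le2/d$.

Otherwise $k^2-W(a)\ge d^{-2}-c_0dk^2=d^{-2}/2$, and
\[
 \frac{a\,u(a)^2}{2d^2}\le aE(a)\le\int_0^aE=2\int_0^au'^2\le k^2 .
\]
In both cases $u(a)^2\le C_ak^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}.4 for $K=1$]
The operator $L_m-m^2+\frac12$ is the form sum of $A$ and $\tau$. By Lemma~\ref{L.pos}, for all large $|m|$ the hypothesis \eqref{hyp} holds with the same $\delta$ and $M$, and $k_0\ge\kappa$. Proposition~\ref{P.basis}.2 gives $\|S_m-I\|\le1/2$ for these $m$. Only finitely many $m$ remain, so \eqref{unif} holds.
\end{proof}

All positive statements of Theorem~\ref{T.main} are now proved.

\subsection{Negative curvature}\label{S.neg}

For $K=-1$ the potential $V_m$ is a barrier between two wells. Eigenvalues of a $\PT$-symmetric double well are known to collide when the non-Hermitian coupling matches the tunnelling, \emph{cf.}\ \cite{MBRS}. We show that, for any fixed $\alpha\ne0$, some levels come arbitrarily close to this situation as $m\to\infty$.

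With $\lambda=k^2+\frac14$, $k>0$, the eigenvalue equation reads
\begin{equation}\label{barrier}
 y''+p^2y=0,\qquad p^2:=k^2-\frac{m^2+1/4}{\cosh^2x}.
\end{equation}
This is a classical solvable barrier \cite[\S25]{LL}. Limits below are taken along arbitrary sequences with $m\to+\infty$ and $k/m\to1$.

\begin{lemma}\label{L.neg}
On $[0,\infty)$ there are smooth real functions $\rho>0$ and $\theta$ such that $y_o$ and $y_e$ are multiples of $\rho\sin\theta$ and $\rho\sin(\theta+\epsilon)$, respectively, where
\[
 \epsilon:=\arctan\frac{\sinh\pi k}{\cosh\pi m}.
\]
Locally uniformly in $x>0$,
\begin{equation}\label{wkb}
 \rho^2\to\coth x,\qquad \rho'/m\to0,\qquad \theta'/m\to\tanh x .
\end{equation}
Moreover, $\int_0^a\rho^2\sin^2\theta\to\infty$.
\end{lemma}

\begin{proof}
Put $\mu_\pm:=\frac14-\frac{\ii}2(k\pm m)$. The solution of \eqref{barrier} asymptotic to $e^{\ii kx}$ at $+\infty$ is
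\[
 \chi(x)=(2\cosh x)^{\ii k}\,{}_2F_1\big(\mu_+,\mu_-;1-\ii k;\cosh^{-2}x\big),\qquad x>0 .
\]
Gauss's connection formula \cite[15.3.6]{AS} gives
\[
 \chi(0)=\frac{2^{\ii k}\sqrt\pi\,\Gamma(1-\ii k)}{\Gamma(\mu_++\frac12)\Gamma(\mu_-+\frac12)},
 \qquad
 \chi'(0)=-\frac{2^{1+\ii k}\sqrt\pi\,\Gamma(1-\ii k)}{\Gamma(\mu_+)\Gamma(\mu_-)} .
\]
Since $\overline{\mu_\pm}+\frac12=1-\mu_\pm$ and $|\Gamma(1-\ii k)|^2=\pi k/\sinh\pi k$, the reflection formula yields
\begin{equation}\label{origin}
 \overline{\chi(0)}\chi'(0)
 =-\frac{2k\sin\pi\mu_+\sin\pi\mu_-}{\sinh\pi k}=k(\ii-\cot\epsilon).
\end{equation}
The function $\chi$ has no zeros, because ${\rm Im}(\overline\chi\chi')=k$. Up to a constant phase, write $\chi=\rho e^{\ii\theta}$ with $\theta(0)=0$. The solution $\rho\sin\theta$ vanishes at $0$. By \eqref{origin}, so does the derivative of the solution $\rho\sin(\theta+\epsilon)$.

Fix $x_0\in(0,a)$. On $[x_0,\infty)$ we have $p/m\to\tanh x$ uniformly and $p',p''=O(me^{-2x})$. The Liouville-Green theorem \cite[Ch.~6, Thm.~2.2]{Olver} provides there a solution $p^{-1/2}e^{\ii\int p}(1+r)$ with
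\[
 |r(x)|,\ \frac{|r'(x)|}{p(x)}
 \le\exp\Big(\int_x^\infty\big|p^{-1/2}(p^{-1/2})''\big|\Big)-1=O(1/m).
\]
Comparison at infinity shows that $\chi$ is this solution times a constant of modulus $k^{1/2}$. Thus $\rho^2=(1+o(1))k/p$ and $\rho'/\rho+\ii\theta'=\ii p+O(1)$, which proves \eqref{wkb}.

On $[x_0,a]$ we have $\rho^2\cos2\theta=(2m)^{-1}\coth^2x\,(\sin2\theta)'+o(1)$. An integration by parts then gives $\int_{x_0}^a\rho^2\sin^2\theta\to\frac12\int_{x_0}^a\coth x\,\dd x$. This limit is arbitrarily large for small $x_0$.
\end{proof}

\begin{proposition}\label{P.neg}
Let $K=-1$ and $q>|\alpha|>0$. For all large $m$ there is an eigenfunction $u_m$ of $L_m$ such that
\[
 \frac{[u_m,u_m]}{\|u_m\|^2}\longrightarrow\frac{q^2-\alpha^2}{q^2+\alpha^2}
 \qquad\text{as }m\to\infty .
\]
\end{proposition}

\begin{proof}
Whenever the denominators do not vanish, put $g_e:=y_e/y_e(a)$, $g_o:=y_o/y_o(a)$ and
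\[
 Q:=g_o'(a)+\sigma-\gamma,\qquad Z:=g_o'(a)-g_e'(a).
\]
By \eqref{system}, $Qg_e-\ii\alpha g_o$ is an eigenfunction provided that
\begin{equation}\label{ev}
 Q(Q-Z+2\gamma)+\alpha^2=0 .
\end{equation}

\emph{The eigenvalue.} Let $Z_0:=2\gamma+q+\alpha^2/q>0$ and define $\nu_m$ by $m\,e^{\pi(\nu_m-m)}\tanh a=Z_0$. Then $\nu_m/m\to1$. Let $\omega(k)$ be a continuous argument of $y_o'(a)+\ii my_o(a)$. From $(y_o'\,\partial_ky_o-y_o\,\partial_ky_o')'=2ky_o^2$ we get
\[
 \omega'(k)=\frac{2km\int_0^ay_o^2}{y_o'(a)^2+m^2y_o(a)^2}.
\]
By Lemma~\ref{L.neg}, this tends to infinity uniformly on $[\nu_m,\nu_m+1]$. Since $Q=m\cot\omega+\sigma-\gamma$, there is an interval $I_m\subset[\nu_m,\nu_m+o(1)]$ which $k\mapsto Q$ maps continuously onto $[|\alpha|,2q]$.

For $k\in I_m$ the quantity $g_o'(a)=(\rho'/\rho+\theta'\cot\theta)(a)$ is bounded. Hence $\cot\theta(a)\to0$ by \eqref{wkb}. Also $m\epsilon\tanh a\to Z_0$ by the choice of $\nu_m$. It follows that $y_e(a)\ne0$ for large $m$, and that
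\[
 Z=\frac{\theta'\sin\epsilon}{\sin\theta\,\sin(\theta+\epsilon)}\bigg|_{x=a}\longrightarrow Z_0
\]
uniformly on $I_m$. The left-hand side of \eqref{ev} is therefore $(Q-q)(Q-\alpha^2/q)+o(1)$. As $\alpha^2/q<|\alpha|<q$, it vanishes at some $k\in I_m$, and $Q\to q$ at these points. We fix this $k$ and set $u_m:=Qg_e-\ii\alpha g_o$.

\emph{The eigenfunction.} By parity,
\[
 \frac{[u_m,u_m]}{\|u_m\|^2}
 =\frac{Q^2\|g_e\|^2-\alpha^2\|g_o\|^2}{Q^2\|g_e\|^2+\alpha^2\|g_o\|^2},
\]
so we need $\|g_e\|/\|g_o\|\to1$. By Lemma~\ref{L.neg}, $\|g_o\|\to\infty$. It thus suffices to bound $w:=g_o-g_e$ in $L^2(0,a)$. This solution of \eqref{barrier} has $w(a)=0$ and $w'(a)=Z$. Constancy of the Wronskian gives $w(0)w'(0)=-g_e(0)g_o'(0)=-Z$. The energy $w'^2+p^2w^2$ increases on $[0,a]$, because $p^2$ does. Integrating by parts,
\[
 2\int_0^aw'^2=Z+\int_0^a(w'^2+p^2w^2)\le Z+aZ^2=O(1).
\]
Together with $w(a)=0$, this bounds $w$.
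\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}.4 for $K=-1$, $\alpha\ne0$]
Suppose that $\mathscr B$ is a Riesz basis. Then, for each $m$, the functions $f^{1/2}\psi_{n,m}$ form a basis of $L^2(-a,a)$. The product of the norms of a basis vector and of its coefficient functional is bounded by a constant $C$ independent of $n$ and $m$.

Let $u=u_m$ be as in Proposition~\ref{P.neg}, with eigenvalue $\lambda$ and with $m$ so large that $[u,u]\ne0$. The geometric multiplicity of $\lambda$ is one. By \eqref{sym}, the equation $(L_m-\lambda)w=u$ has no solution, so $\lambda$ is simple. Again by \eqref{sym}, $[u,\cdot]$ vanishes on the root functions of all other eigenvalues. Hence, up to scaling, $u$ belongs to the basis and its coefficient functional is $[u,\cdot]/[u,u]$. Thus $\|u\|^2/|[u,u]|\le C$. Letting $m\to\infty$ and then $q\downarrow|\alpha|$ gives a contradiction.
\end{proof}

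\subsection{Degenerate eigenvalues}\label{S.deg}

The multiplicities stated in \cite[Thm.~4.1.2]{KS} fail already in the flat case.

\begin{proposition}
Let $K=m=0$.
\begin{enumerate}
\item Geometric multiplicity two occurs for connected conditions.
\item Algebraic multiplicity at least three occurs for both types of conditions.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Ad 1.} For $b=2a$ and $c=\phi=0$, both $1$ and $x$ lie in the kernel of $H^0$.

\emph{Ad 2.} Take connected conditions with $a=b=1$, $c=\pi^2$ and $\phi=\arctan\pi$. Then $(\alpha,\sigma,\gamma)=(\pi,-1,1)$, and the determinant in \eqref{system} is
\[
 D(k^2)=\sin k\,\big(2\sin k+(\pi^2/k-k)\cos k\big).
\]
It has a triple zero at $k=\pi$.

For separated conditions with $\beta=-1$,
\[
 2kD(k^2)=(1+\alpha^2-k^2)\sin2ak-2k\cos2ak .
\]
For $k>0$ this is a smooth positive multiple of $\sin(2ak-\vartheta(k))$, where $\vartheta(k):=\arctan(k-\alpha)+\arctan(k+\alpha)$. For $\alpha\ge1$, the function $\vartheta''$ vanishes at
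\[
 k_\alpha:=\big(2\alpha\sqrt{1+\alpha^2}-1-\alpha^2\big)^{1/2}.
\]
As $\alpha\to\infty$, we have $k_\alpha-\alpha\to0$ and $\vartheta'(k_\alpha)\to1$. The continuous function $\alpha\mapsto k_\alpha\vartheta'(k_\alpha)-\vartheta(k_\alpha)$ thus tends to infinity, and takes a value in $\pi\Z$. For such an $\alpha$ and $a:=\vartheta'(k_\alpha)/2$, the zero of $D$ at $k_\alpha^2$ has order at least three.
\end{proof}

\section{Concluding remarks}\label{S.end}

Let $H:=\bigoplus_mH^m$ be the Hamiltonian of the strip. Assume that $\alpha\ne0$ and that every $H^m$ has simple spectrum, which is the generic situation by Theorem~\ref{T.main}.2. The effect of curvature is then as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
curvature & each $H^m$ similar to normal & $H$ similar to normal\\ \hline\hline
zero & yes & yes\\ \hline
positive & yes & yes\\ \hline
negative & yes & no\\ \hline
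\end{tabular}
\end{center}
In the first two rows the similarity for $H$ is $\bigoplus_mS_m$. In the last row, the spectral projection of $H$ at the eigenvalue of $u_m$ has norm at least $\|u_m\|^2/|[u_m,u_m]|$. These norms are unbounded by Proposition~\ref{P.neg}, which excludes similarity to a normal operator.

The system $\mathscr B$ remains complete for $K=-1$, by Theorem~\ref{T.main}.3, in agreement with the argument of \cite{KS}. What fails is the uniformity \eqref{unif}, and it fails however thin the strip and however small $\alpha\ne0$.

\end{document}
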